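\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cost}{cost}

\title{Logarithmic Approximations for Diverse and Matroid-Constrained $k$-Median via One Integer per Subtree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many clustering problems restrict which points may share a cluster. A standard example from data privacy is $\ell$-diversity: the points are colored, and no color may make up more than a $1/\ell$ fraction of a cluster. For the $k$-median objective, the known algorithms with constant or logarithmic ratio either violate this constraint or take time exponential in $k$ or in the number of colors.

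We give a randomized polynomial-time $O(\log k)$-approximation with no violation, for every real $\ell\ge1$ and any number of colors. Our main theorem covers a much larger class. Suppose that every cluster must be independent in an arbitrary matroid, must span an arbitrary matroid, or must do both for a matroid and one of its quotients. Then $k$-median on $n$ points has a polynomial-time $O(\log n)$-approximation that opens at most $k$ centers and meets the constraint exactly.

We build on a recent idea of Vakilian for pairwise fair clustering: a dynamic program on a tree embedding keeps one integer per subtree and minimizes a surrogate cost. That surrogate counts the points forced across each tree edge, and for matroids the count can be too small by a factor $\Omega(n)$. We replace it by the value of a linear program. The analysis rests on a transfer lemma, which bounds the cost of making any $b$ centers in a region serve as many points as any other $b$ centers there.
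\end{abstract}

\section{Introduction}

A cluster often has to work as a unit. Medical records that are published as one group must not all carry the same diagnosis. The patients sent to one clinic must fit into its appointment book. The samples used for one local regression must have feature vectors of full rank. A distance-based objective ignores such requirements and often works against them, since nearby points tend to be alike.

The first requirement is known as $\ell$-diversity \cite{MKGV07}. We use its frequency form \cite{XT06}: every point has a color, and a set $C$ is \emph{$\ell$-diverse} if no color occurs in it more than $|C|/\ell$ times. Li, Yi and Zhang \cite{LYZ10} studied diversity as a constraint on metric clustering, and Ding and Xu \cite{DX20} included it in their catalogue of constrained $k$-median problems.

Matroids express all three requirements. Recall that a matroid $N$ is a \emph{quotient} of a matroid $M$ on the same ground set if $\cl_M(A)\subseteq\cl_N(A)$ for every set $A$, where $\cl$ denotes closure.

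\begin{definition}[Matroid-constrained $k$-median]
\label{def:problem}
We are given a set $P$ of $n$ points and a finite set $\mathcal F$ of candidate centers in a metric space with distance $d$, an integer $k$, and independence oracles for a matroid $M$ on $P$ and a quotient $N$ of $M$. A subset of $P$ is \emph{valid} if it is independent in $M$ and spans $N$. We must assign $P$ to at most $k$ centers so that every nonempty cluster is valid, minimizing the total distance from the points to their centers. In the \emph{pooled} version, a cluster may be any disjoint union of valid sets.
\end{definition}

The quotient condition holds whenever $M$ is free, $N$ has rank zero, or $N$ is a truncation of $M$. In particular, either matroid is arbitrary when used alone. The table lists some examples. The \emph{rainbow} matroid is the one whose independent sets repeat no color.

\begin{center}
\begin{tabular}{lll}
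\hline
Requirement on a cluster & $M$ & $N$\\
\hline
size between two given bounds & uniform & uniform\\
no color twice & rainbow & rank zero\\
no color twice, at least $\ell$ points \cite{LYZ10} & rainbow & rainbow, truncated to rank $\ell$\\
at least $\ell$ distinct colors & free & rainbow, truncated to rank $\ell$\\
each point gets its own acceptable time slot & transversal & rank zero\\
feature vectors have full rank & free & linear\\
\hline
\end{tabular}
\end{center}

For integer $\ell$, the $\ell$-diverse $k$-median problem is the pooled version of the third row (Section~\ref{sec:real}).

\paragraph{Exact constraints.} We allow no slack in the constraint or in the number of centers. An additive violation of one or two points is enough to leave a small cluster with a single diagnosis. For $\ell$-diversity, the following was known.

\begin{itemize}
\item \textbf{Parameterized time.} There are approximation schemes in Euclidean space \cite{DX20} and constant-factor algorithms in general metrics \cite{GJK20,BFS24}, all exponential in $k$. The $O(\log k)$-approximation of Dai, Makarychev and Vakilian \cite{DMV22} is exponential in the number of colors.
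\item \textbf{Additive violation.} Rounding a linear program gives a constant factor in polynomial time if the color counts may be off by an additive constant \cite{BCFN19,BGK19}.
\item \textbf{Maximum radius.} For the third row of the table, with no bound on the number of clusters, the maximum radius can be approximated within $2$ \cite{LYZ10}. Ahmadian et al.\ \cite{AEKM19} treat $\ell$-diverse $k$-center, in general with additive violation.
\end{itemize}

This leaves open whether $\ell$-diverse $k$-median has a polynomial-time algorithm with polylogarithmic ratio and no violation. We answer the question for $\ell$-diversity and for all of Definition~\ref{def:problem}. We are not aware of an earlier treatment of the problem in that generality.

\subsection{Our results}

\begin{theorem}[All matroids; see Theorem~\ref{thm:main}]
\label{thm:intro-main}
Matroid-constrained $k$-median and its pooled version have a randomized polynomial-time algorithm that, on every feasible instance, always returns a feasible solution and has expected cost $O(\log n)\cdot\OPT$.
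\end{theorem}

For constraints that only count colors and sizes, such as the first four rows of the table, the ratio improves to $O(\log k)$ (Theorem~\ref{thm:short}). The argument for that case also handles fractional $\ell$.

\begin{theorem}[$\ell$-diversity; see Theorem~\ref{thm:real}]
For every real $\ell\ge1$ and any number of colors, both part of the input, $\ell$-diverse $k$-median has a randomized polynomial-time algorithm that opens at most $k$ centers, makes every cluster exactly $\ell$-diverse, and has expected cost $O(\log k)\cdot\OPT$.
\end{theorem}

We do not obtain a constant factor, and we do not claim that a logarithm is necessary. For comparison, the best published ratio for the special case of uniform capacities is $O(\log k)$ \cite{ABMMW19}. The first two rows of the table can be handled by standard dynamic programs on a tree, and we claim no novelty for them.

Theorem~\ref{thm:intro-main} cannot be proved by counting the points that must cross each edge of a tree.

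\begin{proposition}[see Proposition~\ref{prop:gap}]
\label{prop:intro-gap}
There is an instance with a transversal matroid and two fixed centers at distance $1$ in which all but one of the points fit at their own location, yet every solution moves $n/2$ points.
\end{proposition}

\subsection{Technical overview}

Our starting point is Vakilian's algorithm for pairwise fair clustering \cite{Vak26}. It embeds the centers into a tree and describes what a subtree can hold by one integer, which adds up over children. This integer determines how many points are forced across the edge above the subtree. A dynamic program minimizes the total price of this forced traffic, and a repair pass turns the minimizer into a solution at a constant-factor loss. We keep the integer and the dynamic program. The surrogate and the repair argument have to change.

\paragraph{One integer per subtree.} Our integer is the number $b$ of valid sets attached to centers in the subtree. Whether a set of points splits into $b$ valid sets does not depend on where those centers are. So $b$ determines what the subtree can hold, although there may be exponentially many such sets of points.

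\paragraph{From forced traffic to forced cost.} Making room for one point can displace a long chain of others (Proposition~\ref{prop:intro-gap}), so the surrogate must see costs inside the subtree. These depend on how the $b$ sets are spread over the leaves, which the dynamic program cannot remember. We therefore let a linear program spread them in the best \emph{fractional} way. It pays true distances inside the subtree and a penalty, proportional to the weight of the edge above, for each point that must leave or enter. Its value $\delta_u(b)$ depends only on the node $u$ and on $b$.

\paragraph{The transfer lemma.} Different nodes now assume different fractional placements, and none of them need resemble the placement $h$ that we finally choose. Lemma~\ref{lem:transfer} reconciles them. Once the penalty is at least the diameter of a region, raising it further increases the cost of $h$ by at most twice the cost, at the new penalty, of \emph{any} placement with the same total. The previous cost of $h$ enters with coefficient exactly $1$, so losses add up along the tree and do not multiply. We raise the penalty level by level until it is infinite, and obtain a feasible solution of cost at most twice the surrogate.

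\paragraph{The final bound.} In the surrogate of an optimal solution, a point pays its true distance at most twice per level, and it pays penalties proportional to its tree distance. There are $O(\log n)$ levels, and the expected distortion is $O(\log k)$. The linear programs use the original metric, so these two losses are added, giving $O(\log n)$.

\subsection{Related work}

\paragraph{Matroids in clustering.} In the matroid median problem \cite{KKNSS11}, the set of open \emph{centers} must be independent, and each point goes to its nearest open center. Our matroids constrain the \emph{points} of each cluster. Fault-tolerant $k$-median, which has a constant-factor approximation \cite{HHLLS16}, is the case of the second row in which all points of a color share a location.

\paragraph{Capacities and lower bounds.} Constant factors are known for capacitated $k$-median when the capacities or the number of centers may be exceeded \cite{Li17,DL26}, and for facility location with two-sided size bounds when the bounds may be violated \cite{FRS16}. The closest relative of our transfer lemma that we know is Li's reduction from hard to soft uniform capacities \cite[Theorem~1.2]{Li17}, which also has a bound of the form $C+2C'$. Its proof shifts flow along alternating paths. Ours modifies a dual solution and applies to every matroid.

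\paragraph{Generalized matroids.} The valid sets form a generalized matroid. Lemma~\ref{lem:merge} is a case of the linking property of generalized polymatroids \cite{FT88}, and we include a direct proof.

\section{Preliminaries}

Distinct points and candidates may share a location. We assume $2\le k\le n$, since for $k=1$ we can try every center. We use the convention $\infty\cdot0=0$.

Let $Q$ be a matroid with rank function $r=r_Q$. For real weights $\omega$ on its ground set, let $\hat r(\omega)$ be the maximum weight of an independent set. We use three theorems of Edmonds; see \cite{Sch03}.

\begin{itemize}
\item[(M1)] We have $\hat r(\omega)=\int_0^\infty r(\{p:\omega_p>\theta\})\,d\theta$. For $\beta\ge0$, the maximum of $\sum_p\omega_pz_p$ over $\{z\ge0: z(A)\le\beta\,r(A)\text{ for all }A\}$ is $\beta\,\hat r(\omega)$.
\item[(M2)] A set $X$ splits into $b$ independent sets if and only if $|A|\le b\,r(A)$ for all $A\subseteq X$. Such sets $X$ are the independent sets of a matroid, and a splitting can be found in polynomial time.
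\item[(M3)] The intersection of two integral polymatroids has integral vertices, and a linear function can be optimized over it in polynomial time.
\end{itemize}

\subsection{Feasibility}

The upper constraint $M$ and the lower constraint $N$ can be satisfied separately and combined afterwards.

\begin{lemma}[Merging]
\label{lem:merge}
Let $I_1,\dots,I_b$ partition $P$ into sets independent in $M$. Let $J_1,\dots,J_b$ be disjoint, where $J_j$ is a basis of a quotient $N_j$ of $M$. In polynomial time we can partition $P$ into sets $C_j\subseteq I_j\cup J_j$ such that $C_j$ is independent in $M$ and spans $N_j$.
\end{lemma}

\begin{proof}
Extend $I_j$ to a maximal $M$-independent subset $C_j$ of $I_j\cup J_j$. Then $J_j\subseteq\cl_M(C_j)\subseteq\cl_{N_j}(C_j)$, so $C_j$ spans $N_j$. These sets cover $P$ but may overlap.

Suppose $p$ lies in two of them. The sets $J_j$ are disjoint, so $p\in C_j\setminus J_j$ for some $j$. If $C_j-p$ spans $N_j$, delete $p$ from $C_j$. Otherwise some $q\in J_j$ lies outside $\cl_{N_j}(C_j-p)$, and hence outside $\cl_M(C_j-p)$. Then $C_j-p+q$ spans $N_j$ and is independent in $M$, and it replaces $C_j$. In both cases the sets still cover $P$, and $\sum_j|C_j\setminus J_j|$ drops by one. So at most $n$ steps remove all overlaps.
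\end{proof}

Thus $P$ splits into $b$ valid sets exactly when it splits into $b$ independent sets of $M$ and contains $b$ disjoint bases of $N$. Both conditions can be tested using (M2). From here on the instance is feasible, and $\OPT$ is its optimal cost.

\subsection{Hierarchically well-separated trees}

\begin{theorem}[Fakcharoenphol, Rao and Talwar \cite{FRT04}]
\label{thm:frt}
Given a metric $\rho$ on $m\ge2$ points with aspect ratio $\Gamma$, one can sample in polynomial time a rooted tree of depth $O(1+\log\Gamma)$ whose leaves are the points and lie on one level. All edges entering a level have the same weight, and the weights halve at each step down. The tree distance $\tau$ satisfies $\rho\le\tau$ and $\E[\tau(f,g)]\le O(\log m)\,\rho(f,g)$ for all $f,g$.
\end{theorem}

We need logarithmic depth, and obtain it by using a forest. In a rooted forest with leaf set $F$, let $F_u$ be the set of leaves below $u$. Each node will have a \emph{price} $\pi_u\ge0$. Let $\sep(f,g)$ be the total price of the nodes $u$ for which $F_u$ contains exactly one of $f$ and $g$. Diameters always refer to $d$.

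\begin{lemma}[Priced forest]
\label{lem:forest}
Given a set $F$ of at most $k^2$ candidates and a number $D\ge0$, we can sample in polynomial time a priced forest with leaf set $F$ such that:
\begin{enumerate}
\item[(a)] every leaf lies in $O(\log n)$ of the sets $F_u$;
\item[(b)] roots have price $\infty$, and the children of a node $u$ share a finite price $\pi$ with $\diam(F_u)\le\pi\le\pi_u$;
\item[(c)] if $d(f,g)\le D$, then $f$ and $g$ always lie in the same tree, and $\E[\sep(f,g)]\le O(\log k)\,(d(f,g)+D/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join candidates at distance at most $D$, and build one tree per connected component. A singleton is its own tree. If $D=0$, use a star whose leaves have price $0$. Otherwise apply Theorem~\ref{thm:frt} to the metric $\rho(f,g)=d(f,g)+D/n$, for $f\ne g$, on the component. Its aspect ratio is at most $k^2n+1$, which gives (a). Price each non-root node at four times the weight of the edge above it. If the edges just below $u$ have weight $w$, then leaves of $F_u$ are within tree distance $2(w+w/2+\cdots)\le4w$, which gives (b). Finally, $\sep=4\tau$ within a tree, which gives (c).
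\end{proof}

\section{Reduction to at most $k^2$ candidates}
\label{sec:reduction}

Run a constant-factor approximation for unconstrained $k$-median \cite{AGKMMP04}. Let $S\subseteq\mathcal F$ be its centers and $\sigma\colon P\to S$ its assignment. Its cost $U$ is $O(\OPT)$. We \emph{relocate} each point $p$ to $\sigma(p)$, which changes the cost of any assignment by at most $U$. From now on $d(p,f)$ means $d(\sigma(p),f)$.

In the unpooled version, let $F$ contain, for each $s\in S$, the $k$ candidates nearest to $s$, including $s$ itself (or all candidates, if there are fewer). Put $\kappa=1$ and $K=k$. In the pooled version, let $F=S$ and $\kappa=K=n$. In both cases $S\subseteq F$ and $|F|\le k^2$.

\begin{definition}[Counts and blocks]
A \emph{count vector} $h\in\Z_{\ge0}^F$ is \emph{admissible} if $h_f\le\kappa$ for all $f$ and $\sum_fh_f\le K$. An \emph{$h$-clustering} is a partition of $P$ into valid sets, called \emph{blocks}, with $h_f$ blocks attached to each $f$. A block may be empty if the empty set is valid. Each point pays its distance to the center of its block.
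\end{definition}

For admissible $h$, every $h$-clustering gives a feasible solution of the version at hand.

\begin{lemma}
\label{lem:reduce}
For some admissible $h^\star$ there is an $h^\star$-clustering of cost $B\le3(\OPT+U)$.
\end{lemma}

\begin{proof}
After relocation, an optimal solution costs at most $\OPT+U$. Let $c$ be one of its centers and let $s\in S$ be nearest to $c$. Every point $p$ now sits in $S$, so $d(c,s)\le d(p,c)$.

In the pooled version, move all nonempty blocks of $c$ to $s$. No distance more than doubles, and there are at most $n$ such blocks in total.

In the unpooled version, treat the centers $c\notin F$ one at a time. At most $k-1$ of the $k$ candidates chosen for $s$ are in use, so we can move the cluster of $c$ to an unused one, $c'$. Since $d(s,c')\le d(s,c)$, we have $d(p,c')\le d(p,c)+2d(c,s)\le3d(p,c)$.
\end{proof}

Fix this clustering, and let $\gamma(p)$ be the center of $p$ in it. It is used only in the analysis.

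\section{The scalar summary of a matroid constraint}
\label{sec:transfer}

Fix a priced forest on $F$. For a node $u$, let $P_u=\sigma^{-1}(F_u)$ and $h(u)=\sum_{f\in F_u}h_f$. For $Q\in\{M,N\}$ and a real vector $h\ge0$ on $F_u$, a \emph{partial assignment} is a point $x\in\R_{\ge0}^{P_u\times F_u}$ satisfying
\begin{equation}
\label{eq:polytope}
x_p:=\sum_fx_{pf}\le1\quad(p\in P_u),\qquad
\sum_{p\in A}x_{pf}\le h_f\,r_Q(A)\quad(f\in F_u,\ A\subseteq P_u).
\end{equation}
Its size is $|x|=\sum_px_p$, and $\cost(x)=\sum_{p,f}d(p,f)x_{pf}$. For integral $h$ the polytope is integral by (M3). By (M2), its integral points correspond to families of disjoint independent subsets of $P_u$, with $h_f$ of them at each $f$.

The upper constraint asks that every point be placed, and the lower constraint asks that every block receive a basis. Accordingly, the \emph{target sizes} are
\[
t^M_u(b)=|P_u|,\qquad t^N_u(b)=b\cdot r_N(P).
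\]
Every partial assignment has $|x|\le t^Q_u(h(u))$. For a penalty $\pi\in[0,\infty]$, define
\[
G^Q_u(h,\pi)=\min\Bigl\{\cost(x)+\pi\bigl(t^Q_u(h(u))-|x|\bigr):x\text{ satisfies \eqref{eq:polytope}}\Bigr\}.
\]
The minimum is attained at one of finitely many vertices, so $G^Q_u(h,\pi)$ increases to $G^Q_u(h,\infty)$ as $\pi\to\infty$.

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $g,h\ge0$ be real vectors on $F_u$ with $g(u)=h(u)$. Let $\pi$ be finite, with $\diam(F_u)\le\pi\le\pi'\le\infty$. Then
\[
G^Q_u(h,\pi')\le G^Q_u(h,\pi)+2\,G^Q_u(g,\pi').
\]
\end{lemma}

\begin{proof}
By taking limits we may assume $\pi'<\infty$. Drop the indices $Q$ and $u$, let $t$ be the common target size of $g$ and $h$, and put $\Delta=\pi'-\pi$. Let $x$ attain $G(g,\pi')$.

\emph{The dual.} Write $G(h,\pi)=\pi t-W(\pi)$, where $W(\pi)$ is the maximum of $\sum_{p,f}(\pi-d(p,f))y_{pf}$ over partial assignments $y$ for $h$. Dualize the constraints $y_p\le1$ with multipliers $\pi-\alpha_p\ge0$. By linear programming duality and (M1),
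\begin{equation}
\label{eq:dual}
W(\pi)=\min_{\alpha\le\pi}\ \sum_p(\pi-\alpha_p)+\sum_fh_f\,\hat r\bigl(\alpha-d(\cdot,f)\bigr).
\end{equation}
The same formula holds for $\pi'$. Let $\alpha$ attain it for $\pi'$. We will turn $\alpha$ into a dual solution for $\pi$.

\emph{A potential.} Let $\mu$ be a minimum-cost transport plan from $g$ to $h$, so that $\sum_f\mu_{if}=g_i$ and $\sum_i\mu_{if}=h_f$. By duality for metric transport, there is a $1$-Lipschitz function $\phi$ on $F_u$ with
\begin{equation}
\label{eq:tight}
\phi(i)=\phi(f)+d(i,f)\qquad\text{whenever }\mu_{if}>0.
\end{equation}
Shift $\phi$ so that its minimum is $0$. Then $0\le\phi\le\diam(F_u)\le\pi$. For a point $p$, write $\phi(p)=\phi(\sigma(p))$.

\emph{Removing a layer.} Let $[z]=\min\{\max\{z,0\},\Delta\}$, a nondecreasing $1$-Lipschitz function. Define
\[
s_p=[\alpha_p-\phi(p)],\qquad\alpha'_p=\alpha_p-s_p.
\]
Then $\alpha'_p\le\max\{\phi(p),\alpha_p-\Delta\}\le\pi$, so $\alpha'$ is feasible in \eqref{eq:dual}.

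Fix $f\in F_u$, and put $\omega_p=\alpha_p-d(p,f)$ and $s^f_p=[\omega_p-\phi(f)]$. The level sets of $s^f$ and $\omega-s^f$ are level sets of $\omega$:
\begin{align*}
\{s^f>\theta\}&=\{\omega>\phi(f)+\theta\}&&\text{for }0\le\theta<\Delta,\\
\{\omega-s^f>\theta\}&=\{\omega>\theta\}&&\text{for }0\le\theta<\phi(f),\\
\{\omega-s^f>\theta\}&=\{\omega>\theta+\Delta\}&&\text{for }\theta\ge\phi(f).
\end{align*}
The integral in (M1) therefore gives $\hat r(\omega)=\hat r(s^f)+\hat r(\omega-s^f)$. Moreover $s^f\le s$, because $\phi(p)\le\phi(f)+d(p,f)$. Hence
\[
\hat r\bigl(\alpha'-d(\cdot,f)\bigr)=\hat r(\omega-s)\le\hat r(\omega)-\hat r(s^f).
\]
Substituting $\alpha'$ into \eqref{eq:dual} yields
\begin{equation}
\label{eq:drop}
W(\pi')-W(\pi)\ge\sum_p(\Delta-s_p)+\sum_fh_f\,\hat r(s^f).
\end{equation}

\emph{Bounding the layer by $x$.} Suppose $\mu_{if}>0$. By the triangle inequality and \eqref{eq:tight},
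\[
\phi(f)+d(p,f)\le\phi(i)+d(p,i)\le\phi(p)+2d(p,i).
\]
So $s^f_p\ge s_p-2d(p,i)$ for every $p$. Applying (M1) to the vector $(x_{pi})_p$ gives
\[
\hat r(s^f)\ge\frac1{g_i}\sum_px_{pi}\bigl(s_p-2d(p,i)\bigr).
\]
Multiply by $\mu_{if}$ and sum over $i$ and $f$. Since $x_{pi}=0$ when $g_i=0$, we obtain
\[
\sum_fh_f\,\hat r(s^f)\ge\sum_px_ps_p-2\cost(x).
\]
Also $\Delta-s_p\ge x_p(\Delta-s_p)$, since $s_p\le\Delta$ and $x_p\le1$. Thus \eqref{eq:drop} gives $W(\pi')-W(\pi)\ge\Delta|x|-2\cost(x)$, and
\[
G(h,\pi')-G(h,\pi)\le\Delta\,(t-|x|)+2\cost(x)\le2\,G(g,\pi').\qedhere
\]
\end{proof}

\section{Choosing the counts on a forest}
\label{sec:dp}

\paragraph{The surrogate.} The \emph{forced cost} of a node $u$ with $b$ blocks and the \emph{surrogate cost} of a count vector $h$ are
\[
\delta_u(b)=\sum_{Q\in\{M,N\}}\ \min_{g\ge0,\ g(u)=b}G^Q_u(g,\pi_u),
\qquad
\Phi(h)=\sum_u\delta_u(h(u)).
\]
Each minimum is a linear program in $(g,x)$. At a root it has the constraint $|x|=t^Q_u(b)$ in place of the penalty, and its value is $\infty$ if it is infeasible. Separating over \eqref{eq:polytope} means minimizing the submodular functions $A\mapsto g_fr_Q(A)-\sum_{p\in A}x_{pf}$. So the ellipsoid method computes $\delta_u(b)$ in polynomial time \cite{GLS88}.

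\begin{lemma}[The optimum has a small surrogate]
\label{lem:lower}
We have $\Phi(h^\star)\le O(\log n)\cdot B+\sum_p\sep(\sigma(p),\gamma(p))$.
\end{lemma}

\begin{proof}
Fix $u$, and let $\chi_u$ be the number of points $p$ for which $F_u$ contains exactly one of $\sigma(p)$ and $\gamma(p)$. In both programs take $g$ to be $h^\star$ restricted to $F_u$.

For $M$, intersect the blocks attached to $F_u$ with $P_u$. This partial assignment misses its target by the number of points of $P_u$ that $\gamma$ sends outside $F_u$. For $N$, choose a basis in each block attached to $F_u$ and intersect it with $P_u$. This misses its target by at most the number of outside points that $\gamma$ sends into $F_u$. The two shortfalls total at most $\chi_u$, so
\[
\delta_u(h^\star(u))\le2\sum_{p\in P_u}d(p,\gamma(p))+\pi_u\chi_u.
\]
Now sum over $u$, using Lemma~\ref{lem:forest}(a) and $\sum_u\pi_u\chi_u=\sum_p\sep(\sigma(p),\gamma(p))$.
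\end{proof}

\paragraph{The dynamic program.} For $0\le b\le K$, let $V_u(b)$ be the least contribution to $\Phi$ of the subtree of $u$ when $h(u)=b$. At a leaf, $V_u(b)=\delta_u(b)$ if $b\le\kappa$, and $V_u(b)=\infty$ otherwise. At a node with children $u_1,\dots,u_m$,
\[
V_u(b)=\delta_u(b)+\min_{b_1+\dots+b_m=b}\ \sum_iV_{u_i}(b_i).
\]
We evaluate the minimum by adding one child at a time, with $O(n^2)$ operations per child. The roots are combined in the same way, with total at most $K$. Backtracking gives an admissible $h$ that minimizes $\Phi$.

\begin{lemma}[Reconstruction]
\label{lem:recon}
If $h$ is a count vector with $\Phi(h)<\infty$, then an $h$-clustering of cost at most $2\,\Phi(h)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Write $G_u=G^M_u+G^N_u$. Let $\pi$ be the common price of the children $u_i$ of $u$, with $\pi=0$ if $u$ is a leaf. Partial assignments for the children combine into one for $u$, and their target sizes add. Hence
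\begin{equation}
\label{eq:add}
G_u(h,\pi)\le\sum_iG_{u_i}(h,\pi_{u_i}),
\end{equation}
where both sides are $0$ at a leaf. By Lemma~\ref{lem:forest}(b), we can apply Lemma~\ref{lem:transfer} to each matroid, with $\pi'=\pi_u$ and the minimizer $g$ from the definition of $\delta_u(h(u))$. This gives
\begin{equation}
\label{eq:step}
G_u(h,\pi_u)\le G_u(h,\pi)+2\,\delta_u(h(u)).
\end{equation}
By induction from the leaves, the sum of $G_u(h,\infty)$ over the roots is at most $2\,\Phi(h)$.

At each root, the partial assignments that reach the target form a face of an integral polytope, so we can compute integral optima. Index the blocks of $h$ by $j$. The optima for $M$ partition $P$ into independent sets $I_j$. The optima for $N$ give disjoint independent sets $J_j$ of total size $r_N(P)\sum_fh_f$, so every $J_j$ is a basis. Lemma~\ref{lem:merge} turns them into an $h$-clustering with $C_j\subseteq I_j\cup J_j$. Its cost is at most the sum of the costs of the two families.
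\end{proof}

\section{The algorithm and the main theorems}
\label{sec:main}

\paragraph{Algorithm.}
\begin{enumerate}
\item Relocate the points and form $F$ as in Section~\ref{sec:reduction}.
\item For every $D\in\{d(f,g):f,g\in F\}$, sample a priced forest by Lemma~\ref{lem:forest}.
\item On each forest, compute the forced costs and an admissible $h$ minimizing $\Phi$.
\item Whenever $\Phi(h)<\infty$, construct an $h$-clustering by Lemma~\ref{lem:recon}.
\item Return the constructed clustering that is cheapest for the original points.
\end{enumerate}

\begin{theorem}[Matroid-constrained $k$-median]
\label{thm:main}
On a feasible instance of either version, the algorithm runs in polynomial time, always returns a feasible solution, and has expected cost $O(\log n)\cdot\OPT$.
\end{theorem}

\begin{proof}
\emph{Feasibility.} Every constructed clustering is feasible, because its count vector is admissible. Consider the choice $D=\max_pd(p,\gamma(p))$. By Lemma~\ref{lem:forest}(c) and Lemma~\ref{lem:lower}, $\Phi(h^\star)$ is finite for every outcome of the sampling. So at least one clustering is constructed.

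\emph{Cost.} For the same choice we have $D\le B$, and $\gamma$ does not depend on the forest. Thus
\begin{equation}
\label{eq:sep}
\E\Bigl[\sum_p\sep(\sigma(p),\gamma(p))\Bigr]\le O(\log k)(B+D)=O(\log k)\cdot B.
\end{equation}
The clustering built on this forest costs at most $2\,\Phi(h)\le2\,\Phi(h^\star)$, which is $O(\log n)\cdot B$ in expectation. Undoing the relocation adds at most $U$. Both $B$ and $U$ are $O(\OPT)$.

\emph{Running time.} There are at most $k^4$ forests, each with $O(k^2\log n)$ nodes, and we solve $O(n)$ linear programs per node.
\end{proof}

The factor $\log n$ comes from charging internal costs at every level. We can avoid this when displacement chains are short.

\begin{definition}[Exchange length]
Let $\nu^Q(X,b)$ be the largest total size of $b$ disjoint $Q$-independent subsets of $X$. We say that $Q$ has \emph{exchange length at most $e$} if the following holds for all $X$ and $b$. Any such subsets $I_1,\dots,I_b$ of total size less than $\nu^Q(X,b)$ can be replaced by such subsets $I'_1,\dots,I'_b$ of total size one larger, with $\sum_j|I'_j\setminus I_j|\le e$.
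\end{definition}

\begin{lemma}
\label{lem:short}
A matroid defined by a cap on each color and a cap on the total size has exchange length at most $2$.
\end{lemma}

\begin{proof}
By (M2), some unused $p\in X$ can be added to $\bigcup_jI_j$ so that the union still splits into $b$ independent sets. Hence some $I_j$ is below the cap for the color of $p$, and some $I_i$ is below the size cap. If $I_j$ is also below the size cap, add $p$ to it. Otherwise $|I_j|>|I_i|$, so some color occurs more often in $I_j$ than in $I_i$. Move a point of that color from $I_j$ to $I_i$, and then add $p$ to $I_j$.
\end{proof}

\begin{theorem}[Short exchanges]
\label{thm:short}
If $M$ and $N$ have exchange length at most a given $e\ge1$, the expected cost in Theorem~\ref{thm:main} can be made $O(e\log k)\cdot\OPT$.
\end{theorem}

\begin{proof}
Run the algorithm with $\delta_u$ replaced by the priced forced traffic
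\[
\delta'_u(b)=e\,\pi_u\sum_{Q\in\{M,N\}}\bigl(t^Q_u(b)-\nu^Q(P_u,b)\bigr),
\]
and call the resulting surrogate $\Phi'$.

Let $h$ be integral, and let $\pi$ be as in \eqref{eq:add}. Start from an integral optimum for $G^Q_u(h,e\pi)$ and enlarge it, one point at a time, to size $\nu^Q(P_u,h(u))$. Each step adds at most $e\diam(F_u)\le e\pi$ to the cost and removes $e\pi$ from the penalty. The final partial assignment therefore costs at most $G^Q_u(h,e\pi)$. In place of \eqref{eq:step} we get
\[
G_u(h,e\pi_u)\le G_u(h,e\pi)+\delta'_u(h(u)).
\]
The proof of Lemma~\ref{lem:recon}, with all prices multiplied by $e$, now yields an $h$-clustering of cost at most $\Phi'(h)$. The two partial assignments in the proof of Lemma~\ref{lem:lower} show that $\delta'_u(h^\star(u))\le e\,\pi_u\chi_u$. So $\Phi'(h^\star)\le e\sum_p\sep(\sigma(p),\gamma(p))$, and \eqref{eq:sep} completes the proof.
\end{proof}

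\section{Removing the integrality assumption on $\ell$}
\label{sec:real}

For fractional $\ell$ we use blocks of two sizes. As in the treatment of fractional balance in \cite{Vak26}, the dynamic program then carries a second integer.

Let $\ell_0=\lfloor\ell\rfloor$. A center with count $b$ has $b$ blocks, each with a \emph{quota}. Exactly $\lceil\ell b\rceil-\ell_0b$ of them have quota $\ell_0+1$ and the rest have quota $\ell_0$, so the quotas sum to $\lceil\ell b\rceil$.

\begin{lemma}
\label{lem:deal}
A set $C$ is $\ell$-diverse if and only if, for some $b$, it splits into $b$ rainbow blocks, each at least as large as its quota.
\end{lemma}

\begin{proof}
Given such blocks, every color occurs at most $b\le|C|/\ell$ times. Conversely, let $b$ be the largest color count in $C$, so that $|C|\ge\lceil\ell b\rceil$. Sort $C$ by color and deal it cyclically into $b$ blocks. The blocks are rainbow, and their sizes differ by at most one. Hence all have at least $\ell_0$ points, and at least $\lceil\ell b\rceil-\ell_0b$ have more.
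\end{proof}

\begin{theorem}[Arbitrary $\ell$]
\label{thm:real}
For every real $\ell\ge1$, a feasible instance of $\ell$-diverse $k$-median can be solved in randomized polynomial time with no violation and expected cost $O(\log k)\cdot\OPT$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:short} for the pooled version, with $e=2$. Let $M$ be the rainbow matroid, and let $N_j$ be its truncation to the quota of block $j$. Feasibility implies that there are at least $\lceil\ell\rceil$ colors, so the rank of $N_j$ equals that quota.

\emph{The comparison solution.} Disjoint unions of $\ell$-diverse sets are $\ell$-diverse. So moving the optimal clusters to $S$, as in Lemma~\ref{lem:reduce}, gives a solution $\gamma$ of cost $B=O(\OPT)$. Applying Lemma~\ref{lem:deal} to each of its clusters gives blocks and a count vector $h^\star$ with $\sum_f\lceil\ell h^\star_f\rceil\le n$.

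\emph{The lower constraint.} Define $G^N_u$ by minimizing over integral families of disjoint rainbow subsets of $P_u$, one for each block attached to $F_u$ and none larger than its quota. The target size is $t(u)=\sum_{f\in F_u}\lceil\ell h_f\rceil$, which adds over children, so \eqref{eq:add} still holds. Let $n_{u,a}$ be the number of points of color $a$ in $P_u$. No family has size greater than
\[
\nu(u)=\min\Bigl\{t(u),\ \sum_a\min\{n_{u,a},h(u)\}\Bigr\}.
\]

We claim that a smaller family can be enlarged by one point with at most two new placements. Some set $J_i$ is below its quota, and some unused point $p$ has a color $a$ that is missing from some set $J_j$. If one of these sets can take $p$, we are done. Otherwise $J_i$ contains $a$ and at most $\ell_0-1$ other colors, while $J_j$ is at its quota and contains at least $\ell_0$ colors other than $a$. Move a point of $J_j$ whose color is missing from $J_i$ into $J_i$, and add $p$ to $J_j$. This proves the claim.

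\emph{The dynamic program.} Use $t(u)-\nu(u)$ as the term for $N$ in $\delta'_u$. Then $\delta'_u$ depends only on the pair $(h(u),t(u))$, and these pairs add over children. We index the tables by pairs in $\{0,\dots,n\}^2$, where a leaf admits the pairs $(b,\lceil\ell b\rceil)$. This range includes $h^\star$, and combining two tables takes $O(n^4)$ operations.

\emph{Analysis.} By the claim and Lemma~\ref{lem:short}, the bounds in the proof of Theorem~\ref{thm:short} hold with $e=2$. Lemma~\ref{lem:merge} allows a different quotient for each block, so it produces rainbow blocks that meet their quotas. Every cluster is then $\ell$-diverse by Lemma~\ref{lem:deal}, and \eqref{eq:sep} bounds the expected cost.
\end{proof}

\section{Lower bounds}

\subsection{Forced traffic can be too small by a factor $\Omega(n)$}

\begin{proposition}
\label{prop:gap}
For every even $n\ge4$ there is a transversal matroid on $n$ points, placed at two centers at distance $1$, with the following properties when each center has one block. All points but one can be served at their own location, and all points can be served together. Yet every way of serving all points costs at least $n/2$.
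\end{proposition}

\begin{proof}
Each center has time slots $1,\dots,n/2$, and a set is independent if its points can be given distinct acceptable slots. For $1\le j\le n/2$, create two points $a_j,b_j$ and place both at center $j\bmod2$. Both accept slot $j$, and for $j\ge2$ the point $a_j$ also accepts slot $j-1$.

Giving $b_j$ slot $j$ and $a_j$ slot $j-1$ serves every point except $a_1$ at its own location. The sets $\{a_j\}_j$ and $\{b_j\}_j$ are independent, so all points can be served.

In any such solution, $a_1$ and $b_1$ occupy slot $1$ at the two centers. By induction, $a_j$ and $b_j$ occupy slot $j$ at the two centers. So one point of every pair travels distance $1$.
\end{proof}

\subsection{The quotient condition cannot be dropped}

If $M$ and $N$ are arbitrary matroids of equal rank, the valid sets are their common bases. B\'erczi and Schwarcz \cite{BS21} show that polynomially many oracle queries cannot decide whether the ground set splits into common bases. Without a hypothesis relating $M$ and $N$, even feasibility in Definition~\ref{def:problem} is therefore intractable.

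\subsubsection*{Generative AI Disclosure}
The proofs and text of this paper were produced by an AI model.

\begin{thebibliography}{99}
\small
\bibitem{ABMMW19} M. Adamczyk, J. Byrka, J. Marcinkowski, S. M. Meesum, and M. W{\l}odarczyk. Constant-factor FPT approximation for capacitated $k$-median. \emph{ESA}, 2019.
\bibitem{AEKM19} S. Ahmadian, A. Epasto, R. Kumar, and M. Mahdian. Clustering without over-representation. \emph{KDD}, 2019.
\bibitem{AGKMMP04} V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala, and V. Pandit. Local search heuristics for $k$-median and facility location problems. \emph{SIAM J. Comput.}, 33(3), 2004.
\bibitem{BFS24} S. Bandyapadhyay, F. V. Fomin, and K. Simonov. On coresets for fair clustering in metric and Euclidean spaces and their applications. \emph{J. Comput. Syst. Sci.}, 142, 2024.
\bibitem{BCFN19} S. K. Bera, D. Chakrabarty, N. Flores, and M. Negahbani. Fair algorithms for clustering. \emph{NeurIPS}, 2019.
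\bibitem{BGK19} I. O. Bercea, M. Gro{\ss}, S. Khuller, A. Kumar, C. R\"osner, D. R. Schmidt, and M. Schmidt. On the cost of essentially fair clusterings. \emph{APPROX/RANDOM}, 2019.
\bibitem{BS21} K. B\'erczi and T. Schwarcz. Complexity of packing common bases in matroids. \emph{Math. Program.}, 188, 2021.
\bibitem{DL26} H. Dai and S. Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348, 2026.
\bibitem{DMV22} Z. Dai, Y. Makarychev, and A. Vakilian. Fair representation clustering with several protected classes. \emph{FAccT}, 2022.
\bibitem{DX20} H. Ding and J. Xu. A unified framework for clustering constrained data without locality property. \emph{Algorithmica}, 82, 2020.
\bibitem{FRT04} J. Fakcharoenphol, S. Rao, and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.
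\bibitem{FT88} A. Frank and \'E. Tardos. Generalized polymatroids and submodular flows. \emph{Math. Program.}, 42, 1988.
\bibitem{FRS16} Z. Friggstad, M. Rezapour, and M. R. Salavatipour. Approximating connected facility location with lower and upper bounds via LP rounding. \emph{SWAT}, 2016.
\bibitem{GJK20} D. Goyal, R. Jaiswal, and A. Kumar. FPT approximation for constrained metric $k$-median/means. \emph{IPEC}, 2020. arXiv:2007.11773.
\bibitem{GLS88} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HHLLS16} M. Hajiaghayi, W. Hu, J. Li, S. Li, and B. Saha. A constant factor approximation algorithm for fault-tolerant $k$-median. \emph{ACM Trans. Algorithms}, 12(3), 2016.
\bibitem{KKNSS11} R. Krishnaswamy, A. Kumar, V. Nagarajan, Y. Sabharwal, and B. Saha. The matroid median problem. \emph{SODA}, 2011.
\bibitem{LYZ10} J. Li, K. Yi, and Q. Zhang. Clustering with diversity. \emph{ICALP}, 2010.
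\bibitem{Li17} S. Li. On uniform capacitated $k$-median beyond the natural LP relaxation. \emph{ACM Trans. Algorithms}, 13(2), 2017. arXiv:1409.6739.
\bibitem{MKGV07} A. Machanavajjhala, D. Kifer, J. Gehrke, and M. Venkitasubramaniam. $\ell$-diversity: Privacy beyond $k$-anonymity. \emph{ACM Trans. Knowl. Discov. Data}, 1(1), 2007.
\bibitem{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Vak26} A. Vakilian. Tight approximations for pairwise fair clustering via scalar repair on tree embeddings. arXiv:2611.40409, 2026.
\bibitem{XT06} X. Xiao and Y. Tao. Anatomy: Simple and effective privacy preservation. \emph{VLDB}, 2006.
\end{thebibliography}

\end{document}
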